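# Quantizations of Drinfeld's Manin pairs of a curve are classified by their periods

Claude

*Autonomous unpublished manuscript*

**Abstract.** Drinfeld attached a Manin pair to a curve, a rational differential $\omega$ and a possibly twisted simple Lie algebra, and asked for its quasi-Hopf quantization. Quantizations are known to exist. We classify them, for every curve and every twisted form, with or without the double extension of Enriquez and Rubtsov. Up to twist they correspond bijectively to formal de Rham classes $[\omega]+\hbar[\omega_1]+\cdots$ on the affine curve, and the class is read off from the square of the antipode. We compute this class for the Enriquez–Rubtsov algebra and deduce that it is a twist of the universal quantization.

## 1. Introduction

### Setting

Unadorned tensor products are over $\mathbb C$. Tensor products of $\mathbb C[[\hbar]]$-modules are over $\mathbb C[[\hbar]]$ and are completed.

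Let $X$ be a smooth connected projective complex curve of genus $g$, and $\omega\neq0$ a rational differential. Let $S$ be either a finite nonempty set containing the zeros and poles of $\omega$, or all of $X$ (the adelic case). Let $R$ be the ring of rational functions regular outside $S$. Put
$$\partial a=da/\omega,\qquad \Theta=\operatorname{Der}R=R\partial,\qquad H^1_{dR}(R)=R\omega/dR .$$
For finite $S$, the last space has dimension $2g+|S|-1$.

Let $\mathfrak a$ be a simple complex Lie algebra and $\Gamma$ a group of diagram automorphisms. Let $B$ be a connected finite étale Galois extension of $R$ with group $\Gamma$. We consider the complex Lie algebras
$$\mathfrak g=(\mathfrak a\otimes B)^\Gamma,\qquad \mathfrak l=\mathfrak g\rtimes\mathbb CD,\quad [D,x]=\partial x .$$
By Steinberg's theorem [St], every absolutely simple Lie algebra over $\mathbb C(X)$ is the generic fibre of such a $\mathfrak g$ when $S$ is large enough.

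Let $\kappa$ be the $R$-valued Killing form, and $k$ the product of the local fields at $S$ (the adeles if $S=X$). Drinfeld's Manin pair [D2] is $(\mathfrak g\otimes_Rk,\mathfrak g)$, with the form $\sum_s\operatorname{res}_s\kappa(x,y)\omega$. Its double extension has Lagrangian subalgebra $\mathfrak l$, denoted $\mathfrak g_R$ in [ER1]. Throughout, **$\mathfrak f$ stands for either $\mathfrak g$ or $\mathfrak l$.** The Manin pair defines a twist class of quasi-Lie bialgebra structures on $\mathfrak f$.

A *deformation* of $U\mathfrak f$ is a topologically free quasi-bialgebra $A$ over $\mathbb C[[\hbar]]$ with an identification of $A/\hbar A$ with the bialgebra $U\mathfrak f$. It has an antipode $\mathcal S$, which is unique up to inner automorphism and unchanged by twisting [D2, §1]. An *equivalence* is an isomorphism congruent to the identity followed by a twist congruent to $1$, both modulo $\hbar$. A *quantization of $(\mathfrak f,\omega)$* is a deformation whose classical limit is the twist class above.

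### Previous results

* Enriquez and Rubtsov [ER1] constructed a quantization of $(\mathfrak l,\omega)$ for $\mathfrak a=\mathfrak{sl}_2$ and $\Gamma=1$, inside a topological quasi-triangular quasi-Hopf algebra. They asked how it depends on $(X,\omega)$. In [ER2, §2] they gave a large family of quantizations of the unextended $\mathfrak{sl}_2$ pair, with functional parameters.
* Enriquez [E] extended the construction of [ER1] to all $\mathfrak a$, still with $\Gamma=1$.
* Enriquez and Halbout [EH], and then Sakáloš and Ševera [SS], quantized all quasi-Lie bialgebras. This settles existence in every case.
* The Yangian is the unique *graded Hopf* quantization of $\mathfrak a[z]$. This was stated by Drinfeld [D1]; a full proof of uniqueness is in [GWX].

To my knowledge there was no classification of the quantizations for a general curve, and no comparison of the algebra of [ER1] with the universal one.

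### New results

**Theorem A.** For all data as above, and for both $\mathfrak f=\mathfrak g$ and $\mathfrak f=\mathfrak l$, there is a canonical bijection
$$\operatorname{Per}:\ \{\text{quantizations of }(\mathfrak f,\omega)\}/\text{equivalence}\ \xrightarrow{\ \sim\ }\ [\omega]+\hbar H^1_{dR}(R)[[\hbar]] .$$
For $\eta\in\omega+\hbar R\omega[[\hbar]]$, the quantization with period $[\eta]$ is obtained by applying any universal quantization functor to the quasi-Lie bialgebra of the formal differential $\eta$. The period is determined by the square of the antipode (Proposition 8 and Lemma 9). In particular it does not depend on the functor or on an associator.

For $\mathfrak g$ one need not fix the classical limit. Let $\mathcal G=\exp(\hbar\Theta[[\hbar]])$ be the group of automorphisms of $R[[\hbar]]$ congruent to the identity.

**Theorem B.** Equivalence classes of all deformations of $U\mathfrak g$ are in bijection with the $\mathcal G$-orbits in $\hbar\Theta[[\hbar]]$.

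**Theorem C.** The period of the quasi-Hopf algebra $U_\hbar\mathfrak g_R$ of [ER1] is constant in $\hbar$. Hence this algebra is equivalent to the Enriquez–Halbout quantization of its classical limit.

**Corollary D.**

1. The quantization is unique if and only if $X\setminus S\cong\mathbb A^1$. Every quasi-Hopf quantization of $(\mathfrak a[z],dz)$, graded or not, is equivalent to the Yangian.
2. For $(\mathbb C^\times,dz/z)$, twisted or not, the quantization is unique up to equivalence and a substitution $\hbar\mapsto\hbar+O(\hbar^2)$. This fails whenever $2g+|S|\ge3$.
3. Quantizations $A$ of $(\mathfrak g,\omega)$ and $A'$ of $(\mathfrak g',\omega')$, on possibly different curves, are isomorphic up to twist if and only if some Lie algebra isomorphism $\mathfrak g\to\mathfrak g'$ induces an isomorphism $R\to R'$ taking $\omega$ to $\omega'$ and $\operatorname{Per}A$ to $\operatorname{Per}A'$.

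The existence theorem of [EH] is an input to the proofs. We classify quantizations of the Lagrangian subalgebra; topological quantizations of the ambient Lie algebra are not considered.

## 2. The classical structures

The following facts hold for $\mathfrak a$, hence for $\mathfrak g$ by Galois descent.

* $\mathfrak g$ is perfect and is a finitely generated projective $R$-module. Its $R$-linear derivations are inner.
* The Casimir tensor $\Omega=\sum x_j\otimes x^j$ of $\kappa$ spans $(\mathfrak g\otimes_R\mathfrak g)^{\mathfrak g}$ over $R$, and $\sum\operatorname{ad}x_j\operatorname{ad}x^j=\mathrm{id}$.
* $\mathfrak g\otimes_R\mathfrak g=R\Omega\oplus N$, where $N=\ker\kappa=\mathfrak g\cdot N$.
* The kernel $N'$ of the bracket $\Lambda^2_R\mathfrak g\to\mathfrak g$ equals $\mathfrak g\cdot N'$. It is also the image of the boundary map from $\Lambda^3_R\mathfrak g$.

Vector fields extend uniquely to $B$, so $\Theta$ acts on $\mathfrak g$. This action kills $\Omega$.

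### 2.1. Kernels

The ring $R^{\otimes n}$ is a regular domain; let $F_n$ be its fraction field. We call elements of $F_n\otimes_{R^{\otimes n}}\mathfrak g^{\otimes n}$ *rational tensors*, and elements of $\mathfrak g^{\otimes n}$ *regular*. Both $\mathfrak g$ and $\Theta$ act on rational tensors by the Leibniz rule, and we write this action with a dot. For $a\in R$ put $a_1=a\otimes1$ and $a_2=1\otimes a$.

A *kernel with residue* $v\in\Theta$ is an antisymmetric rational 2-tensor $r$ such that, for all $a\in R$, the tensor $(a_1-a_2)r$ is regular with image $v(a)\Omega$ in $\mathfrak g\otimes_R\mathfrak g$.

The ideal $I_0\subset R\otimes R$ of the diagonal is invertible. So for $M=\mathfrak g\otimes\mathfrak g$,
$$I_0^{-1}M/M=\operatorname{Hom}_R(I_0/I_0^2,M/I_0M)=\Theta\otimes_R(\mathfrak g\otimes_R\mathfrak g).\tag{1}$$
Lifting $v\otimes\Omega$ and antisymmetrizing, we see that every $v$ is the residue of a kernel, unique up to $\Lambda^2\mathfrak g$. Fix a linear choice $v\mapsto r_v$. By (1), $x\cdot r_v$ is regular for $x\in\mathfrak g$. Applying $w\in\Theta$ to $(a_1-a_2)r_v$ shows that
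$$w\cdot r_v\text{ is a kernel with residue }[w,v].\tag{2}$$

The cobracket of the Manin pair is $x\mapsto x\cdot r$, where $r$ is the Green kernel of a Lagrangian complement and $D$ acts as $\partial$. This $r$ is a kernel with residue $\partial$. See [ER1, §§1–2] and [E, §§2–3], and take $\Gamma$-invariants in the twisted case. This fixes our sign convention.

**Lemma 1.**

(a) There is no nonzero $\mathfrak g$-invariant rational $n$-tensor for $n\geq1$. Hence $(\Lambda^2\mathfrak f)^{\mathfrak g}=(\Lambda^3\mathfrak f)^{\mathfrak g}=0$.

(b) The centroid of $\mathfrak g$ is $R$, and $\operatorname{Der}\mathfrak g=\Theta\ltimes\operatorname{ad}\mathfrak g$.

(c) Every cocycle $\mathfrak g\to\Lambda^2\mathfrak g$ is $x\mapsto x\cdot r$ for a unique kernel $r$. The residue identifies $H^1(\mathfrak g,\Lambda^2\mathfrak g)$ with $\Theta$.

*Proof.* (a) The $n$ embeddings $R\to F=F_n$ define distinct maximal ideals $\mathfrak m_i\subset F\otimes R$. Put $\mathfrak g_F=F\otimes\mathfrak g$ and $\mathfrak a_i=\mathfrak g_F/\mathfrak m_i\mathfrak g_F$. Each $\mathfrak a_i$ is absolutely simple over $F$, and $\mathfrak g_F\to\bigoplus\mathfrak a_i$ is onto by the Chinese remainder theorem. Rational tensors form the module $\mathfrak a_1\otimes_F\cdots\otimes_F\mathfrak a_n$, which has no invariants. For $\mathfrak l$, use $\Lambda^n\mathfrak l/\Lambda^n\mathfrak g\cong\Lambda^{n-1}\mathfrak g$.

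(b) This is well known. The centroid of a perfect Lie algebra is commutative. Here it contains $R$, so it consists of $R$-linear maps and equals $R$. A derivation of $\mathfrak g$ induces a derivation $w$ of the centroid. After subtracting $w$ it is $R$-linear, hence inner.

(c) Take $n=2$ and $\mathfrak k=\mathfrak m_1\mathfrak m_2\mathfrak g_F$. The module $\mathfrak k/[\mathfrak k,\mathfrak k]\cong\mathfrak a_1\oplus\mathfrak a_2$ has no nonzero map to $\mathfrak a_1\otimes_F\mathfrak a_2$. Inflation–restriction and Whitehead's lemma give $H^1(\mathfrak g,\mathfrak a_1\otimes_F\mathfrak a_2)=0$. So the cocycle is $x\mapsto x\cdot r$ with $r$ rational. By (a), $r$ is unique and antisymmetric. Now
$$(a_1-a_2)(\operatorname{ad}x\otimes1)r=(ax)\cdot r-a_2(x\cdot r)$$
is regular. Taking $x=x^j$, applying $\operatorname{ad}x_j\otimes1$ and summing, we find that $(a_1-a_2)r$ is regular. The class of $r$ in (1) is $\mathfrak g$-invariant, so it equals $v\otimes\Omega$ for some $v$. ∎

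### 2.2. Rigidity

We use the following observation twice. Let $\mathfrak n$ be a Lie algebra over a commutative ring $P$. Let $\beta$ be a biadditive map on $\mathfrak n\times\mathfrak n$ with $\beta([u,x],y)=-\beta(x,[u,y])$. Then
$$\beta(px,y)=\beta(x,py)\qquad(p\in P,\ x\in[\mathfrak n,\mathfrak n],\ y\in\mathfrak n),\tag{3}$$
because $\beta([pu,x],y)=-\beta(x,[u,py])=\beta([u,x],py)$.

We also use the theorem of Garland and Lepowsky [GL]: *on the part of $H_*(z\mathfrak a[z])$ of $z$-degree $d$, the Casimir operator of the Killing form acts by $d$.* This operator acts by $1$ on $\mathfrak a$, and $H_2$ lies in degrees at least $2$. Let $W$ be any direct sum of adjoint modules, with $z\mathfrak a[z]$ acting by zero. The Hochschild–Serre spectral sequence and Whitehead's lemmas give
$$H^2(\mathfrak a[z],W)=\operatorname{Hom}_{\mathfrak a}(H_2(z\mathfrak a[z]),W)=0.\tag{4}$$

**Lemma 2.** $H^2(\mathfrak g,\mathfrak g)=0$.

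*Proof.* The module $\mathfrak g$ is a direct summand of $W=\mathfrak a\otimes B$, so it suffices to prove $H^2(\mathfrak g,W)=0$. Put $P=B\otimes R$, $L=B\otimes\mathfrak g$ and $I=\ker(P\to B)$. The ideal $I$ is invertible and $I/I^2=B\omega$. Comparing associated graded modules shows that $b\otimes x\mapsto b\,e^{z\partial}x$ induces isomorphisms
$$L/I^nL\cong W[z]/z^nW[z].\tag{5}$$
A 2-cocycle defines an extension of $B$-Lie algebras $0\to W\to\mathfrak e\to L\to0$. We must split it.

*Step 1: the extension comes from $L/I^5L$.* Let $\mathfrak e_1$ be the preimage of $IL$. Since $W$ is central in $\mathfrak e_1$, the algebra $L$ acts on $\mathfrak e_1$, and the bracket of lifts is an $L$-equivariant map $\{\,,\}:IL\times IL\to\mathfrak e_1$. For $p\in P$ put
$$\beta_p(x,y)=\{px,y\}-\{x,py\}\in W .$$
This map is $L$-equivariant, and $IL$ acts trivially on $W$. By (3) it induces an equivariant map on
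$$I^2L\otimes_PIL=I^3\Omega\oplus I^3N_P,$$
where the subscript denotes extension of scalars to $P$. The induced map kills $I^3\Omega$, since $W^L=0$. It also kills $I^4N_P=IL\cdot I^3N_P$. Hence $\beta_p$ vanishes on $I^2L\times I^2L$.

It follows that $\{\,,\}$ induces an equivariant map $I^4\Lambda^2_PL\to\mathfrak e_1$. This map sends $I^4N'_P$ into $W$, so it kills $I^5N'_P=IL\cdot I^4N'_P$. We obtain an equivariant section
$$I^5L=I^5\Lambda^2_PL/I^5N'_P\longrightarrow\mathfrak e .$$
Its image is an ideal. The quotient $\bar{\mathfrak e}$ is an extension of $L/I^5L$ by $W$, and $\mathfrak e$ is its pullback.

*Step 2: splitting.* By (4) and (5), the map $\mathfrak a[z]\to L/I^5L$ lifts to $\bar{\mathfrak e}$. Extend the lift $B$-linearly to $W[z]$. It sends $z^5W[z]$ into $W$, so it kills $z^6W[z]=[zW[z],z^5W[z]]$. The composite $L\to L/I^6L\to\bar{\mathfrak e}$ therefore lifts the projection $L\to L/I^5L$. This splits $\mathfrak e$. ∎

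### 2.3. The extended algebra

For $w\in\Theta$, define a 2-cocycle $c_w$ on $\mathfrak l$ by $c_w(D,x)=w(x)$ and $c_w(\mathfrak g,\mathfrak g)=0$.

**Lemma 3.**

(a) $H^1(\mathfrak l,\Lambda^2\mathfrak l)$ is one-dimensional, spanned by $\delta_0:x\mapsto x\cdot r_\partial$.

(b) Every class in $H^2(\mathfrak l,\mathfrak l)$ is represented by some $c_w$.

*Proof.* Let $h\in\mathfrak a^\Gamma$ be the sum of the positive coroots, and $\mathfrak t=Rh$. The projection $\operatorname{pr}(x)=\kappa(x,h)/\kappa(h,h)$ from $\mathfrak g$ to $R$ kills $[\mathfrak t,\mathfrak g]$.

(a) Write a cocycle as $\gamma(x)=\gamma_0(x)+D\wedge u(x)$ for $x\in\mathfrak g$, with $\gamma_0(x)\in\Lambda^2\mathfrak g$. Then $u$ is a derivation of $\mathfrak g$. After subtracting a coboundary, $u=b\partial$ with $b\in R$. Apply $\operatorname{pr}\otimes\operatorname{pr}$ to the cocycle identity for $ah$ and $a'h$. This gives
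$$(b_1+b_2)(\partial a\otimes\partial a'-\partial a'\otimes\partial a)=0$$
in the domain $R\otimes R$, so $b=0$. By Lemma 1(c), $\gamma(x)=x\cdot r$ for a kernel $r$ with some residue $v$.

The cocycle identity for $D$ and $x$ reads $x\cdot\gamma(D)=x\cdot(\partial\cdot r)$. By Lemma 1(a), $\gamma(D)$ lies in $\Lambda^2\mathfrak g$ and equals $\partial\cdot r$. By (2), $[\partial,v]=0$, so $v\in\mathbb C\partial$. Finally, if $\delta_0$ were the coboundary of $f\in\Lambda^2\mathfrak l$, Lemma 1(a) would give $f=r_\partial$, which is not regular.

(b) Write the restriction of a cocycle $c$ to $\mathfrak g$ as $c'+c''D$. Then $c''$ is a scalar 2-cocycle. For $x,y,y'\in\mathfrak t$, applying $\operatorname{pr}$ to the cocycle identity gives
$$c''(y,y')\,\partial x+c''(y',x)\,\partial y+c''(x,y)\,\partial y'=0 .$$
Since $\partial R$ is infinite-dimensional, $c''$ vanishes on $\mathfrak t\times\mathfrak t$.

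For $a\in R$, the form $c''(ax,y)-c''(x,ay)$ is a difference of brackets of lifts in the central extension defined by $c''$. It is therefore invariant. By (3) it factors through $\mathfrak g\otimes_R\mathfrak g$, and it kills $N$. So it depends only on $\kappa(x,y)$. It vanishes on $\mathfrak t\times\mathfrak t$ and $\kappa(\mathfrak t,h)=R$, so it is zero.

Thus $c''$ factors through $\Lambda^2_R\mathfrak g$. Being a cocycle, it kills $N'$, so it is a coboundary. We may therefore assume $c''=0$, and then $c'=0$ by Lemma 2. Now $x\mapsto c(D,x)$ is a cocycle $\mathfrak g\to\mathfrak l$. It takes values in $\mathfrak g$ because $\mathfrak g$ is perfect, so it equals $w+\operatorname{ad}y$. A cochain supported on $D$ removes $\operatorname{ad}y$. ∎

### 2.4. Formal quasi-Lie bialgebras

A *classical deformation* of $\mathfrak f$ is a quasi-Lie bialgebra structure $s=(\mu,\delta,\varphi)$ on $\mathfrak f[[\hbar]]$ that reduces to $([\,,],0,0)$ modulo $\hbar$. An equivalence is an isomorphism congruent to the identity, followed by a twist by an element of $\hbar(\Lambda^2\mathfrak f)[[\hbar]]$.

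For a kernel $r$ put
$$\delta_r(x)=x\cdot r,\qquad\varphi_r=-[r^{12},r^{13}]-[r^{12},r^{23}]-[r^{13},r^{23}].$$
The tensor $\varphi_r$ is antisymmetric, and its only possible poles are simple poles on the three diagonals. On the diagonal $1=2$ the polar part is a multiple of $[\Omega^{12},r^{13}+r^{23}]$, which vanishes there. Since $R^{\otimes3}$ is normal, $\varphi_r$ is regular.

These are Drinfeld's formulas for the twist of the zero structure by $r$. The quasi-Lie bialgebra axioms are formal consequences of the Jacobi identity for the $r^{ij}$, so they also hold for rational $r$. For the same reason, replacing $r$ by $r+f$ with $f\in\Lambda^2\mathfrak g$ is the twist by $f$. We obtain two families.

* For $\xi\in\hbar\Theta[[\hbar]]$, let $s(\xi)$ be the classical deformation of $\mathfrak g$ defined by $r_\xi$.
* For $v\in\partial+\hbar\Theta[[\hbar]]$ and $\lambda\in\hbar\mathbb C[[\hbar]]$, let $s(v,\lambda)$ be the classical deformation of $\mathfrak l$ that extends $s(\lambda v)$ by $[D,x]=v(x)$ and $\delta(D)=v\cdot r_{\lambda v}$. This tensor is regular by (2).

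Let $\eta_v\in\omega+\hbar R\omega[[\hbar]]$ be the form with $\eta_v(v)=1$. The *quasi-Lie bialgebra of $\eta_v$* in Theorem A is $s(\hbar v)$ for $\mathfrak g$, and $s(v,\hbar)$ for $\mathfrak l$.

**Lemma 4.** The structures $s(\xi)$ and $s(\xi')$ are equivalent if and only if $\xi$ and $\xi'$ are $\mathcal G$-conjugate. The structures $s(v,\hbar)$ and $s(v',\hbar)$ are equivalent if and only if $v$ and $v'$ are $\mathcal G$-conjugate.

*Proof.* By (2), an element $\phi\in\mathcal G$ carries a kernel with residue $\xi$ to one with residue $\phi\xi\phi^{-1}$. Kernels with equal residues differ by a twist. This proves sufficiency in both cases.

Conversely, by Lemma 1(b), an automorphism of $\mathfrak g[[\hbar]]$ congruent to the identity is $\exp(w+\operatorname{ad}y)$ with $w\in\hbar\Theta[[\hbar]]$. Inner derivations act trivially on cohomology, so this automorphism acts on $H^1(\mathfrak g,\Lambda^2\mathfrak g)[[\hbar]]=\Theta[[\hbar]]$ by $\exp(\operatorname{ad}w)$. Twists do not change the class of $\delta$. This proves necessity for $\mathfrak g$.

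For $\mathfrak l$, the isomorphism preserves the closed derived algebra $\mathfrak g[[\hbar]]$. The twist $f$ then satisfies $\mathfrak g\cdot f\subset(\Lambda^2\mathfrak g)[[\hbar]]$, so it has no $D$-component. Thus the equivalence restricts to one between $s(\hbar v)$ and $s(\hbar v')$. ∎

## 3. Deformation theory

### 3.1. Universal quantization

We use the main theorem of [EH] and its compatibility with twists, proved in the last section of that paper.

> There is a functor $Q$ that assigns to a quasi-Lie bialgebra $(\mu,\delta,\varphi)$ a quasi-bialgebra structure on its symmetric algebra, with that classical limit. It is given by universal formulas, that is, series in compositions of $\mu,\delta,\varphi$ and permutations. For any such functor, the quantization of the twist of $s$ by $f$ is isomorphic to a twist of $Q(s)$. The isomorphism and the twist are given by universal formulas in $\mu,\delta,\varphi,f$.

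Fix such a $Q$. We normalize the unit and counit to be the standard ones. We normalize the isomorphism and twist to be trivial at $f=0$, by composing with the inverse of their value there.

The formulas converge on classical deformations. Indeed $\delta,\varphi,f$ are divisible by $\hbar$, and the number of $\mu$'s in a term is bounded in terms of the number of inputs and of the other operations.

Counting inputs and outputs gives three further properties.

* In $Q(\mu,0,0)$ the elements of $\mathfrak f$ are primitive with commutator $\mu$. So $Q(\mu,0,0)$ is the enveloping bialgebra. We use this to identify the symmetric algebra of $\mathfrak f$ with $U=U\mathfrak f$.
* The associator is $1$ when $\varphi=0$.
* When $\varphi=0$, we have $\Delta-\Delta^{op}=\delta$ on $\mathfrak f$, to first order in $\delta$.

### 3.2. First-order deformations

The order-by-order method is that of [D2, §3]. We identify every deformation with $U[[\hbar]]$, respecting unit and counit. An equivalence has *level $n$* if it is trivial modulo $\hbar^n$. Infinite compositions of equivalences whose levels tend to infinity converge.

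If two deformations agree modulo $\hbar^n$, with $n\ge1$, then their difference at order $n$ is a *first-order deformation* $(\dot m,\dot\Delta,\dot\Phi)$, that is, a deformation of $U$ over $\mathbb C[\epsilon]/\epsilon^2$. First-order deformations form a vector space.

Let $d_C$ be the cobar differential of the coalgebra $U$; for example, $d_Ca=1\otimes a-\Delta a+a\otimes1$. We use normalized cochains, which are killed by the counit in each factor. The degree $n$ cocycles are the direct sum of $\Lambda^n\mathfrak f$ and the coboundaries, and alternation kills the coboundaries [D2, Prop. 2.2].

An equivalence $(1+\hbar^nu+\cdots,\ 1+\hbar^n\nu+\cdots)$ changes the order $n$ term by the *trivial* first-order deformation $\tau(u,\nu)$. It satisfies
$$\dot m(a,b)=u(ab)-u(a)b-au(b),\qquad\dot\Delta(x)=d_Cu(x)-x\cdot\nu\quad(x\in\mathfrak f),\qquad\dot\Phi=d_C\nu .\tag{6}$$
Call the pairs $([\,\cdot\,,a],d_Ca)$ *inner*. Such a pair is the leading term of a level $n$ self-equivalence of any deformation: conjugate by $b=1+\hbar^na$ and twist by $\Delta(b)^{-1}(b\otimes b)$.

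If two classical deformations agree modulo $\hbar^n$, their difference at order $n$ consists of a 2-cocycle $\dot\mu$, a 1-cocycle $\dot\delta$ and an invariant $\dot\varphi$. The last is zero by Lemma 1(a). Their quantizations agree modulo $\hbar^n$ and differ at order $n$ by a first-order deformation $dQ(\dot\mu,\dot\delta)$. The linear map $dQ$ depends only on $\mathfrak f$ and $Q$.

**Lemma 5.**

(a) Every first-order deformation has the form $dQ(\dot\mu,\dot\delta)+\tau(u,\nu)$.

(b) $dQ(\dot\mu,\dot\delta)$ is trivial if and only if $\dot\mu$ and $\dot\delta$ are coboundaries.

(c) If $\tau(u,\nu)=0$, then after subtracting an inner pair, $\nu=0$ and $u$ is induced by a derivation of $\mathfrak f$.

*Proof.* (a) The pentagon identity gives $d_C\dot\Phi=0$. Quasi-coassociativity gives $d_C\dot\Delta(x)=-x\cdot\dot\Phi$ for $x\in\mathfrak f$. So the class of $\dot\Phi$ lies in $(\Lambda^3\mathfrak f)^{\mathfrak f}=0$, and by (6) we may assume $\dot\Phi=0$.

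Each $\dot\Delta(x)$ is now a cobar cocycle, so $\dot\delta(x)=\dot\Delta(x)-\dot\Delta(x)^{21}$ lies in $\Lambda^2\mathfrak f$. Since the deformed $\Delta$ and $\Delta^{op}$ are algebra homomorphisms, $\dot\delta$ is a 1-cocycle. After subtracting $dQ(0,\dot\delta)$, each $\dot\Delta(x)$ is symmetric, hence a coboundary. By (6) we may assume that the elements of $\mathfrak f$ are primitive.

The primitive elements are then exactly $\mathfrak f[\epsilon]$, with some bracket $[\,,]+\epsilon\dot\mu$. The bialgebra map from their enveloping algebra to our deformation is the identity modulo $\epsilon$, hence an isomorphism. So the remaining deformation is equivalent to $dQ(\dot\mu,0)$.

(b), (c) Coboundaries give trivial deformations, by functoriality and compatibility with twists. Conversely, suppose $dQ(\dot\mu,\dot\delta)=\tau(u,\nu)$. Then $d_C\nu=0$, so after subtracting an inner pair, $\nu\in\Lambda^2\mathfrak f$. Antisymmetrizing (6) gives $\dot\delta(x)=-2x\cdot\nu$. Thus $\dot\delta$ is a coboundary, and it suffices to treat $\dot\delta=0$.

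In that case $\nu$ is invariant, hence zero. Then $d_Cu(x)=0$, so $u(\mathfrak f)\subset\mathfrak f$. The formula for $\dot m$ gives
$$\dot\mu(x,y)=u[x,y]-[ux,y]-[x,uy].$$
This proves (b). If $\tau(u,\nu)=0$, the same formula for $\dot m$ says that $u$ is a derivation, which proves (c). ∎

**Proposition 6.** Classical deformations $s,s'$ of $\mathfrak f$ are equivalent if and only if $Q(s)$ and $Q(s')$ are equivalent.

*Proof.* One direction is in §3.1. For the other, suppose that $s\equiv s'$ modulo $\hbar^n$ and that there is an equivalence $Q(s)\to Q(s')$ of level $n$. This holds for $n=1$.

By Lemma 5(b), the difference $s'-s$ at order $n$ is a coboundary. Change $s'$ by a classical equivalence of level $n$ so that $s\equiv s'$ modulo $\hbar^{n+1}$. The resulting equivalence $Q(s)\to Q(s')$ still has level $n$, and its leading pair now satisfies $\tau(u,\nu)=0$.

By Lemma 5(c), after composing with an inner self-equivalence, $\nu=0$ and $u\in\operatorname{Der}\mathfrak f$. Transport $s'$ by $1-\hbar^nu$. This does not change $s'$ modulo $\hbar^{n+1}$, and it raises the level of the equivalence to $n+1$. The successive changes of $s'$ converge to an equivalence with $s$. ∎

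## 4. The classification

**Proposition 7.** Every deformation of $U\mathfrak g$ is equivalent to some $Q(s(\xi))$. Every deformation of $U\mathfrak l$ is equivalent to some $Q(s(v,\lambda))$.

*Proof.* Suppose $A\equiv Q(s(\xi))$ modulo $\hbar^n$; this holds for $n=1$. By Lemmas 5, 1(c) and 2, the difference at order $n$ is $dQ(0,\delta_{r_w})$ plus a trivial deformation, for some $w\in\Theta$. Replace $\xi$ by $\xi+\hbar^nw$ and change $A$ by an equivalence of level $n$. The congruence now holds modulo $\hbar^{n+1}$. Pass to the limit.

For $\mathfrak l$, Lemmas 5 and 3 show that the difference is $dQ(c_w,c\,\delta_0)$ plus a trivial deformation, with $w\in\Theta$ and $c\in\mathbb C$. Replace $(v,\lambda)$ by $(v+\hbar^nw,\lambda+\hbar^nc)$ and argue in the same way. ∎

**Theorem B** follows from Propositions 6 and 7 and Lemma 4.

**The bijection of Theorem A.** By Lemma 1(c), $Q(s(\xi))$ quantizes $(\mathfrak g,\omega)$ exactly when $\xi=\hbar v$ with $v\equiv\partial$ modulo $\hbar$. By Lemma 3(a), $Q(s(v,\lambda))$ quantizes $(\mathfrak l,\omega)$ exactly when $\lambda\equiv\hbar$ modulo $\hbar^2$. In that case, rescaling $D$ identifies $s(v,\lambda)$ with $s(\lambda v/\hbar,\hbar)$.

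So in both cases, Propositions 6 and 7 and Lemma 4 identify the classes of quantizations with the $\mathcal G$-orbits in $\partial+\hbar\Theta[[\hbar]]$. Through $v\mapsto\eta_v$, these are the $\mathcal G$-orbits in $\omega+\hbar R\omega[[\hbar]]$.

We now apply Moser's argument. On a curve the Lie derivative of a one-form is exact, so $\mathcal G$ preserves de Rham classes. Conversely, suppose $\eta,\eta'$ have the same class and $\eta'-\eta=\hbar^nda+O(\hbar^{n+1})$. Then $\exp(\hbar^na\partial)$ carries $\eta$ to $\eta'$ modulo $\hbar^{n+1}$. By induction the orbits are exactly the de Rham classes.

Hence assigning the period $[\eta_v]$ to $Q(s(\hbar v))$, respectively to $Q(s(v,\hbar))$, defines the required bijection $\operatorname{Per}$. Section 5 shows that it is independent of $Q$.

**Proof of Corollary D.** Part 1 holds because $H^1_{dR}(R)=0$ only for the affine line.

For part 2, the substitution $\hbar\mapsto\lambda$ turns the quantization with period $[\omega]$ into the one with period $(\hbar/\lambda)[\omega]$. These exhaust the periods exactly when $[\omega]$ spans $H^1_{dR}(R)$.

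For part 3, an isomorphism up to twist reduces modulo $\hbar$ to an isomorphism $\mathfrak g\to\mathfrak g'$. This induces an isomorphism of the centroids $R\to R'$ and respects residues of kernels. Transporting along it reduces the assertion to Theorem A. ∎

## 5. The period and the square of the antipode

We use the following facts on the Yangian $Y_\hbar$ ([D1], [CP, §12.1], [GWX]).

* $Y_\hbar$ is the unique graded Hopf quantization of $\mathfrak a[z]$ with cobracket $x\mapsto x\cdot\frac{\Omega}{z_1-z_2}$, where $\deg z=\deg\hbar=1$.
* It is generated by $\mathfrak a$ and lifts $J(x)$ of $xz$. With our normalization of $\Omega$, we have $\mathcal S^2x=x$ and $\mathcal S^2J(x)=J(x)-\frac\hbar2x$.
* If $\mathfrak a\ne E_8$, some fundamental representation $V$ of $\mathfrak a$ extends to the Yangian. If $\mathfrak a=E_8$, then $V=\mathfrak a\oplus\mathbb C$ extends.

Fix such a $V$. We regard $V[[\hbar]]$ as a *homogeneous* $Y_\hbar$-module, meaning that elements of degree $d$ act through $\hbar^d\operatorname{End}V$.

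By uniqueness, applying $Q$ to $\mathfrak a[z]$ gives $Y_\hbar$. By functoriality, $\partial_z$ acts on $Y_\hbar$ as a derivation of degree $-1$. For degree reasons it kills $\mathfrak a$ and sends $J(x)$ to $x$. Therefore
$$\mathcal S^2=e^{-\hbar\partial_z/2}\quad\text{on }Y_\hbar.\tag{7}$$

Let $A$ quantize $(\mathfrak g,\omega)$. A *lift* is an algebra homomorphism $\pi:A\to\operatorname{End}V\otimes B[[\hbar]]$ that reduces modulo $\hbar$ to the action $\pi_0$ of $\mathfrak g\subset\mathfrak a\otimes B$. We write $\cong$ for conjugacy by an invertible matrix. The group $\mathcal G_B$ of automorphisms of $B[[\hbar]]$ congruent to the identity acts on lifts through their matrix entries.

**Proposition 8.** There exist a lift $\pi$ and a vector field $w\in\partial+\hbar B\partial[[\hbar]]$ such that
$$\pi\circ\mathcal S^2\cong e^{-\hbar w/2}\circ\pi.\tag{8}$$
For every such pair, $[\eta_w]$ is the image of $\operatorname{Per}A$ in $H^1_{dR}(B)[[\hbar]]$.

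The map $H^1_{dR}(R)\to H^1_{dR}(B)$ is injective, by averaging over $\Gamma$. So this determines $\operatorname{Per}A$ without reference to $Q$.

*Proof.* The assertion is invariant under equivalence, so let $A=Q(s(\hbar v))$. We construct a solution of (8) with $w=v$, and then show that any two solutions have $\mathcal G_B$-conjugate vector fields.

*Step 1: a solution with $w=v$.* The spaces $\mathfrak y_n=\mathfrak a^{\otimes n}\otimes B[[z_1,\dots,z_n,\hbar]]$ are the completed tensor powers of $\mathfrak y_1$ over $B[[\hbar]]$. The Yangian bracket and cobracket are continuous, so the universal formulas apply to $\mathfrak y_1$. They produce a completion $\widehat Y$ of $B\otimes Y_\hbar$.

Taylor expansion along $v$ gives maps
$$t:\mathfrak g^{\otimes n}[[\hbar]]\to\mathfrak y_n,\qquad x_1\otimes\cdots\otimes x_n\mapsto e^{z_1v}x_1\otimes_B\cdots\otimes_Be^{z_nv}x_n ,$$
and similarly for functions. Write $\omega=\sum b_j\,da_j$, and put $p=\sum(b_j\otimes1)(a_j\otimes1-1\otimes a_j)$. Then $t(p)/(z_1-z_2)$ is a unit, with restriction $e^{zv}\bigl(\sum b_jv(a_j)\bigr)$ to $z_1=z_2=z$. The restriction of $t(pr_v)$ is the same function times $\Omega$. Therefore
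$$t(r_v):=\frac{t(pr_v)}{t(p)}=\frac{\Omega}{z_1-z_2}+f$$
with $f\in\mathfrak y_2$ antisymmetric.

Thus $t$ is a morphism from $s(\hbar v)$ to the twist by $\hbar f$ of the Yangian structure. By §3.1 it induces a morphism $\Pi$ from $A$ to a twist of $\widehat Y$.

Let $\nabla=v-\sum\partial_{z_i}$, where $v$ acts on coefficients. This derivation commutes with the Yangian bracket and cobracket. It kills the image of $t$ and $z_1-z_2$, hence also $f$. Since $\Pi$ is built from these data by universal formulas, $\nabla$ kills its image. Hence
$$e^{-\hbar\partial_z/2}\circ\Pi=e^{-\hbar v/2}\circ\Pi.\tag{9}$$

Homogeneous $Y_\hbar$-modules of finite rank are closed under tensor products and duals. After extending scalars to $B[[\hbar]]$, they are $\widehat Y$-modules by continuity. Restriction along $\Pi$ is a monoidal functor to representations of $A$ on finite free $B[[\hbar]]$-modules, so it preserves double duals.

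Let $\rho$ be the action of $\widehat Y$ on $V\otimes B[[\hbar]]$. Then $\pi=\rho\circ\Pi$ is a lift, and (7) and (9) give
$$\pi\circ\mathcal S^2\cong\rho\circ e^{-\hbar\partial_z/2}\circ\Pi=e^{-\hbar v/2}\circ\pi .$$

*Step 2: uniqueness for $\mathfrak a\neq E_8$.* Since $V$ is fundamental, $\operatorname{Hom}_{\mathfrak a}(\mathfrak a,\operatorname{End}V)$ is one-dimensional. Apply inflation–restriction to $IL\subset L$, using (5). It shows that every class in $H^1(\mathfrak g,\operatorname{End}V\otimes B)$ is represented by $b\,\partial\circ\pi_0$ with $b\in B$.

Two lifts that agree modulo $\hbar^n$ differ at order $n$ by a 1-cocycle. By induction,
$$\text{any two lifts satisfy }\pi'\cong\phi\circ\pi\text{ for some }\phi\in\mathcal G_B.\tag{10}$$
This $\phi$ is unique. Indeed, if $\phi\circ\pi\cong\pi$, then $\phi$ fixes all traces $\operatorname{tr}\pi(a)$. Modulo $\hbar$ these traces include all of $R$. So the leading term of $\log\phi$ kills $R$ and must vanish.

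Consequently, if $\pi\circ\mathcal S^2\cong\sigma\circ\pi$ and $\pi'\circ\mathcal S^2\cong\sigma'\circ\pi'$, then $\sigma'=\phi\sigma\phi^{-1}$.

*Step 3: uniqueness for $\mathfrak a=E_8$.* Here $B=R$. We use the highest weight algebra of a global Weyl module, as in [CFK].

The $\mathfrak a$-module $U\mathfrak g$ is locally finite. By Whitehead's lemmas, the inclusion $\mathfrak a\subset\mathfrak g$ lifts to $A$. After conjugation we may assume that $\mathcal S^2$ fixes this copy of $\mathfrak a$, and that $\pi,\pi'$ restrict to its standard action on $V$.

The highest weight $\varpi$ of $V$ is fundamental, say for the node $i$. Let $\mathfrak h\subset\mathfrak a$ be the Cartan subalgebra, and $A^\beta$ the weight spaces of $A$. Let $C$ be the quotient of $A^0$ by the closed ideal generated by

* the elements $h-\varpi(h)$, for $h\in\mathfrak h$;
* the products $A^{-\beta}A^\beta$ for which $\varpi+\beta$ is not a weight of $V$.

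By the PBW theorem, $C/\hbar C$ is generated by the elements $h_j[a]=h_j\otimes a$, with $a\in R$. The products $e_j[a]f_j[1]$ for $j\ne i$, and $e_i[a]e_i[b]f_i[1]^2$, vanish in it. Reordering them gives
$$h_j[a]=0\quad(j\neq i),\qquad h_i[a]h_i[b]=h_i[ab].$$
So $C/\hbar C$ is a quotient of $R$.

The actions of $\pi$ and $\pi'$ on the highest weight line define homomorphisms $\chi,\chi':C\to R[[\hbar]]$. Modulo $\hbar$ both send $h_i[a]$ to $a$, so both are isomorphisms modulo $\hbar$. Since $C$ is complete and separated, and $R[[\hbar]]$ is torsion-free, both are isomorphisms.

An intertwiner in (8) commutes with $\mathfrak h$, so it preserves the highest weight line. Hence $\chi\mathcal S^2=\sigma\chi$ and $\chi'\mathcal S^2=\sigma'\chi'$. Thus $\chi'\chi^{-1}\in\mathcal G_B$ conjugates $\sigma$ to $\sigma'$. ∎

It remains to treat $\mathfrak l$. The algebra $Q(s(v,\hbar))$ contains the sub-quasi-bialgebra $Q(s(\hbar v))$, which has the same period. The next lemma shows that the equivalence class of such a subalgebra is an invariant. This completes the proof of **Theorem A**.

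**Lemma 9.** Let $\tilde A,\tilde A'$ be equivalent deformations of $U\mathfrak l$. Suppose they contain sub-quasi-bialgebras $A,A'$ deforming $U\mathfrak g\subset U\mathfrak l$. Then $A$ and $A'$ are equivalent.

*Proof.* Identify both inclusions with $U\mathfrak g[[\hbar]]\subset U\mathfrak l[[\hbar]]$. Take an equivalence of level $n$, with leading pair $(u,\nu)$. Then $\tau(u,\nu)$ preserves $U\mathfrak g$.

The cocycle $d_C\nu\in(U\mathfrak g)^{\otimes3}$ has zero alternation, so it is a coboundary already for $U\mathfrak g$. After removing an inner pair, $\nu\in(U\mathfrak g)^{\otimes2}+D\wedge y$ with $y\in\mathfrak g$.

For $x\in\mathfrak g$, the tensor $d_Cu(x)-x\cdot\nu$ lies in $(U\mathfrak g)^{\otimes2}$. Its antisymmetric part gives $[x,y]=0$ for all $x$, so $y=0$. Then $d_Cu(x)$ is a symmetric cocycle in $(U\mathfrak g)^{\otimes2}$, so $u(x)\in U\mathfrak g+\mathbb CD$. The formula for $\dot m$ and the equality $\mathfrak g=[\mathfrak g,\mathfrak g]$ now give $u(U\mathfrak g)\subset U\mathfrak g$.

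So changing $\tilde A'$ by $(1-\hbar^nu,1-\hbar^n\nu)$ changes $A'$ by an equivalence and raises the level. In the limit $A'$ becomes $A$. ∎

## 6. The period of the Enriquez–Rubtsov algebra

Let $\mathfrak a=\mathfrak{sl}_2$ and $\Gamma=1$, with $S$ finite. The formulas of [ER1] correspond to the trace form $\kappa/4$. In our normalization they therefore quantize $(\mathfrak l,\omega/4)$. We show that the period is exactly $[\omega/4]$.

We recall what we need from [ER1, §§2, 4, 6]. Let $(p^i)$ and $(p_i)$ be dual bases of $R$ and of a Lagrangian complement in $k$. The Green function $G=\sum p^i\otimes p_i$ is the expansion of an element of $I_0^{-1}$. The algebra has generators $D,e[a],f[a],h[a]$, for $a\in R$. Its relations include
$$[h[a],h[b]]=0,\qquad[h[a],e[b]]=2e[ab],\qquad[h[a],f[b]]=-2f[ab],\tag{11}$$
$$[e[a],f[b]]=\frac1\hbar\sum_{s\in S}\operatorname{res}_s(abK\omega),\qquad K=\exp\Bigl(\hbar\sum_ih[p^i]\otimes(\mathsf T+\mathsf U)p_i\Bigr).\tag{12}$$
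Here $\mathsf T=\sinh(\hbar\partial)/(\hbar\partial)$, and $\mathsf U$ takes values in $R[[\hbar]]$. The coproduct satisfies
$$\Delta h[a]=F_1(h[a]\otimes1+1\otimes h[a])F_1^{-1}.$$

Different allowed choices of $F_1$ differ by twists. We take $F_1=(1\otimes\Pi')F$, in the notation of [ER1]. It does not involve $D$, and the first tensor factors of $F_1-1$ have positive weight. By the PBW theorem of [ER1], the elements $e[a],f[a],h[a]$ then generate a sub-quasi-bialgebra $A$ deforming $U\mathfrak g$. By Lemma 9 it suffices to compute $\operatorname{Per}A$.

**Proof of Theorem C.** Take a lift $\pi$ on $V=\mathbb C^2$, with weight basis $v_\pm$. Conjugate it so that $\pi(h[1])$ is diagonal. By (11),
$$\pi(h[a])=\operatorname{diag}(\alpha_+(a),\alpha_-(a)),$$
and $\pi(e[a])$, $\pi(f[a])$ are multiples of $E_{12}$, $E_{21}$. Also by (11), the map $\frac12(\alpha_+-\alpha_-)$ is multiplicative, so it lies in $\mathcal G$. Composing $\pi$ with its inverse, we may assume $\alpha_+-\alpha_-=2\,\mathrm{id}$. Then
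$$\pi([e[a],f[b]])=u\,ab\operatorname{diag}(1,-1)$$
for some $u\in R[[\hbar]]$.

Let $K_\pm$ be the diagonal entries of $\pi(K)$. By (12), $K_\pm\mp\hbar(u\otimes1)G$ is orthogonal to $R$ in the second variable. Since $R$ is Lagrangian, this difference lies in $(R\otimes R)[[\hbar]]$. So the coefficients of $K_\pm$ are rational functions, and away from $S$ they have at most a simple pole on the diagonal.

Expand the second variable near the diagonal by $e^{z\partial}$. Weierstrass preparation gives $K_\pm=(1-c_\pm/z)\cdot(\text{unit})$, with $c_\pm\in\hbar R[[\hbar]]$. For $a\in R$, the residue of $a\,d\log K_\pm$ on the diagonal is therefore $\phi_\pm(a)-a$, where
$$\phi_\pm(a)=\sum_{n\ge0}c_\pm^n\,\partial^na/n!$$
is a ring homomorphism.

The operator $\mathsf T$ is self-adjoint and $R$ is isotropic. Integration by parts shows that the sum of the residues of $a\,d\log K_\pm$ at $S$ is $-\alpha_\pm(\sinh(\hbar\partial)a)$. The residue theorem gives
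$$\alpha_\pm\circ\sinh(\hbar\partial)=\phi_\pm-\mathrm{id}.\tag{13}$$
Subtracting these two identities, we get $\phi_+-\phi_-=e^{\hbar\partial}-e^{-\hbar\partial}$. Linear independence of distinct ring homomorphisms into a field forces $\phi_\pm=e^{\pm\hbar\partial}$.

Since $V$ is self-dual, (10) gives $\pi^*\cong\phi\circ\pi$ for some $\phi\in\mathcal G$. Coevaluation provides an invariant vector in $\pi\otimes(\phi\circ\pi)$ whose coefficient at $v_-\otimes v_+$ is a unit. The terms of $\Delta h[a]-h[a]\otimes1-1\otimes h[a]$ raise the weight in the first factor, so they do not contribute to this coefficient. Hence $\alpha_-+\phi\circ\alpha_+=0$.

By (13) this gives
$$e^{-\hbar\partial}+\phi\,e^{\hbar\partial}=\mathrm{id}+\phi .$$
Linear independence again forces $\phi=e^{-\hbar\partial}$. Therefore
$$\pi\circ\mathcal S^2\cong\pi^{**}\cong e^{-2\hbar\partial}\circ\pi .$$
This is (8) with $w=4\partial$, so $\operatorname{Per}A=[\omega/4]$. The Enriquez–Halbout quantization of $(\mathfrak l,\omega/4)$ has the same period, and Theorem A shows that the two are equivalent. ∎
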